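\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\def\KK{\mathcal K}
\def\LL{\mathcal L}
\def\ZZ{\mathbb Z}

\begin{document}

\title{Thermalization of helical Galerkin truncated Euler flows
by the dephasing of a single Fourier mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relaxation of the three-dimensional truncated Euler equations to
Kraichnan's helical absolute equilibrium, known so far from
simulations, is proved under a minimal perturbation: one Brownian
motion, of arbitrarily small amplitude, that shifts the phases of one
Fourier mode. This noise changes the energy of no mode. On every
surface of constant energy and non-maximal helicity, all initial
conditions outside an algebraic set of measure zero are shown to
relax to the microcanonical ensemble. The final spectra are shown to
be Kraichnan's, with an error of order $1/k_{\rm max}$ that is
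uniform in the helicity. Complete forward transfers of energy and
helicity follow.
\end{abstract}

\maketitle

Why an ideal flow with finitely many Fourier modes should reach
statistical equilibrium is an old question. The equilibria of the
Galerkin truncated Euler equations were found by Lee \cite{Lee} and,
with helicity, by Kraichnan \cite{Kra}. Relaxation toward them was
observed by Cichowlas et al.\ \cite{Cic} without helicity, and by
Krstulovic, Mininni, Brachet and Pouquet \cite{KMBP} for a sum of two
ABC flows, whose helicity is about $2\%$ of the largest value allowed
by the truncation. Later simulations reached strongly helical states
\cite{CAB} and examined the onset of thermalization \cite{MR}. Equal
probability of all states with given energy and helicity nevertheless
remains an assumption \cite{Rev}. The ergodic theorems for truncated
flows with a few randomly forced modes \cite{EM,Rom} concern viscous
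fluids, in which neither invariant is conserved. Noises that respect
conservation laws have been used for oscillator lattices \cite{FFL}
and for the discrete Schr\"odinger equation \cite{HO}. The closest
result for ideal fluids that we know of is due to Agazzi, Mattingly
and Melikechi \cite{AMM}. It holds in two dimensions and requires
every triad interaction to be randomized.

This letter proves helical thermalization in three dimensions, with
the nonlinear term left untouched and randomness confined to the
phases at one wavevector. The results are as follows. For every
cutoff $k_{\rm max}\ge18$, every non-maximal helicity and every
nonzero noise amplitude, almost every flow relaxes to the
microcanonical ensemble. That ensemble has Kraichnan's spectra, with
error bounds that stay valid arbitrarily close to maximal helicity.
The initial condition of \cite{KMBP} is itself shown to thermalize
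when the modes $|k|\le5$ are dephased. The main step is to show that
the sharp cutoff lets a single dephased mode act like an additive
force on other modes.

Let $K=k_{\rm max}$ be an integer,
$\KK=\{k\in\ZZ^3:0<|k|\le K\}$ and
$V_k=\{\xi\in\mathbb C^3:k\cdot\xi=0\}$, with projector $P_k$. The
truncated Euler equations $\dot u=B(u)$ for a real velocity field
with Fourier coefficients $\hat u(k)\in V_k$ read
\begin{equation}\label{euler}
\partial_t\hat u(k)=-\frac i2\sum_{p+q=k}b\big(\hat u(p),\hat u(q)\big),
\end{equation}
where $k,p,q\in\KK$ and, for $\xi\in V_p$ and $\eta\in V_q$,
\begin{equation}\label{b}
b(\xi,\eta)=P_{p+q}\big[(q\cdot\xi)\eta+(p\cdot\eta)\xi\big].
\end{equation}
Collinear wavevectors do not interact. Take one wavevector from each
pair $\pm k$ and expand $\hat u(k)$ on the unit eigenvectors of the
curl, whose eigenvalues are $\pm|k|$. This gives $N=|\KK|$ complex
amplitudes $a_j$ with eigenvalues $\lambda_j$. With $I_j=|a_j|^2$,
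the conserved energy and helicity are
\begin{equation}
E=\sum_jI_j,\qquad H=2\sum_j\lambda_jI_j .
\end{equation}
Equality in $|H|\le2KE$ occurs only for steady Beltrami flows. We fix
$E>0$ and $|H|<2KE$, and call $\Sigma$ the corresponding surface in
phase space. The spectra $E(n)$ and $H(n)$ are the parts of these sums
coming from the shells $n-1<|k|\le n$.

In Kraichnan's ensemble the $a_j$ are independent complex Gaussians
with mean energies
\begin{equation}\label{T}
T_j=\frac1{\alpha-\beta\lambda_j},\qquad\alpha>|\beta|K .
\end{equation}
The values of $\alpha,\beta$ that reproduce $E$ and $H$ are given by
the unique minimum of
$\alpha E-\beta H/2-\sum_j\log(\alpha-\beta\lambda_j)$. We write
$E_{\rm Kr}(n)$ and $H_{\rm Kr}(n)$ for the spectra obtained by
setting $I_j=T_j$. If the number of lattice points in a shell is
replaced by $4\pi n^2$, they become the spectra fitted in
\cite{KMBP}.

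Now choose any wavevector $m$ with $0<|m|\le K/4$. Let $z_\pm$ be its
two amplitudes and let $y\in Y=\mathbb C^{N-2}$ collect all the
others. From each pair $\pm k$ we take a wavevector with
$k\cdot m\ge0$. Let $R$ be the linear vector field
$\dot z_+=iz_+$, $\dot z_-=2iz_-$, $\dot y=0$. The dynamics studied
here is the Stratonovich equation
\begin{equation}\label{sde}
du=B(u)\,dt+\sigma Ru\circ dW ,
\end{equation}
where $W$ is one real Brownian motion. The noise leaves every $I_j$
unchanged, so that all transfers are due to the Euler nonlinearity.

On $\Sigma$ the moduli of $z_\pm$ are determined by $y$:
\begin{equation}\label{mod}
|z_\pm|^2=\frac{E-E(y)}2\pm\frac{H-H(y)}{4|m|}.
\end{equation}
Let $\Omega\subset Y$ be the open set where both right-hand sides are
positive. It is nonempty because $|H|<2KE$. It is connected because
it is defined by linear inequalities on the $I_j$. The dense part
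$z_+z_-\ne0$ of $\Sigma$ is thus $\Omega\times\mathbb T^2$, where
$\mathbb T^2$ holds the two phases. The microcanonical measure $\mu$,
which is Lebesgue measure conditioned on $E$ and $H$, is the uniform
probability on $\Omega\times\mathbb T^2$. Averages over $\mu$ are
written $\langle\cdot\rangle$.

The first result is the following. \emph{Let $K\ge18$. There is a
real algebraic set $Z$, depending only on $K$ and $m$ and invariant
under (\ref{euler}) and (\ref{sde}), with these properties on every
surface $\Sigma$.}

(i) \emph{$\mu(Z)=0$. More precisely, $z_+z_-\Delta(y)=0$ on
$Z\cap\Sigma$, where $\Delta$ is the explicit nonzero polynomial
defined after Eq.~(\ref{Delta}).}

(ii) \emph{For every $\sigma>0$ and every $u(0)\in\Sigma\setminus Z$,
the law of $u(t)$ converges to $\mu$ in total variation. Time
averages of continuous observables converge almost surely to their
microcanonical values.}

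(iii) \emph{Given $\sigma_0$, there is a function $\varphi(\tau)$
tending to zero as $\tau\to\infty$ such that, for all
$0<\sigma\le\sigma_0$, an initial ensemble $\rho\,d\mu$ is at time
$t$ within $\|\rho\|_{L^2(\mu)}\varphi(\sigma^2t)$ of $\mu$ in total
variation.}

Since $Z$ is an invariant null set, it is exactly the set of data
that fail to relax to $\mu$. Some such set is unavoidable, as
Beltrami flows show. Statement (iii) bounds the relaxation time by a
multiple of the phase diffusion time $\sigma^{-2}$.

The second result identifies the final state. \emph{There is an
absolute constant $C$ such that, for all $K\ge18$ and $|H|<2KE$,}
\begin{align}
\Big\langle\sum_n|E(n)-E_{\rm Kr}(n)|\Big\rangle&\le\frac CK\,E,
\label{specE}\\
\Big\langle\sum_n|H(n)-H_{\rm Kr}(n)|\Big\rangle&\le\frac CK\,(2KE),
\label{specH}
\end{align}
\emph{and, for each mode with $|\lambda_j|\le K/2$,}
\begin{equation}\label{mode}
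\big|\langle I_j\rangle/T_j-1\big|\le CK^{-3/2}.
\end{equation}
Note that (\ref{specE}) and (\ref{specH}) control instantaneous
spectra and not only their means.

We begin the proof by defining $Z$. In the Lie algebra of vector
fields generated by $B$ and $R$, let $\LL$ be the ideal generated by
$R$, and let $\LL(u)$ be its span at $u$. Its elements conserve $E$
and $H$, so $\dim\LL(u)\le2N-2$. Set
\[
Z=\{u:\dim\LL(u)<2N-2\}.
\]
Each eigenspace of the curl is invariant under $B$ and $R$, and
therefore lies in $Z$. The gradients of $E$ and $H$ are independent
elsewhere, so $\Sigma\setminus Z$ is a smooth manifold.

The polynomial module spanned by $\LL$ is finitely generated and
stable under brackets with $B$ and $R$. For a smooth path $W$, the
flow of $B+\sigma\dot WR$ therefore preserves $\dim\LL(u)$. It also
preserves volume, $E$ and $H$. It thus preserves $\mu$ for almost all
$(E,H)$, and for all of them by continuity in (\ref{mod}). The
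substitution $u=e^{\sigma WR}v$ shows that this flow and its inverse
depend continuously on $W$ in the uniform norm. Hence (\ref{sde})
preserves $\mu$, the closed set $Z$, and its complement.

To prove (i) we must find $2N-2$ independent directions in $\LL(u)$.
Write
\[
B=B_0+X_++\bar X_++X_-+\bar X_- .
\]
Here $B_0$ contains the triads with no leg at $\pm m$ and involves
$y$ only, while $X_\pm+\bar X_\pm$ contains the triads with a leg
$z_\pm$. The five terms are eigenvectors of $[R,\cdot\,]$ with the
distinct eigenvalues $0,\pm i,\pm2i$. The last four thus belong to
the complexification of $\LL$. If $h_\pm\in V_m$ are the curl
eigenvectors, the $y$ components of $X_\pm$ and $\bar X_\pm$ are
$-iz_\pm M^+(h_\pm)y$ and $-i\bar z_\pm M^-(\bar h_\pm)y$. The
operators $M^\pm(\xi)$, for $\xi\in V_m$, send $\eta\in V_k$ to
\begin{equation}\label{M}
M^\pm(\xi)\eta=P_{k\pm m}\big[(k\cdot\xi)\eta\pm(m\cdot\eta)\xi\big]
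\in V_{k\pm m},
\end{equation}
or to zero if $k\pm m\notin\KK$.

Call a complex vector field on an open subset of $Y$
\emph{available} if it is the $y$ component of a combination of
elements of $\LL$, with complex coefficients that are smooth for
$z_+z_-\ne0$. Complex vector fields take their values in
$\bigoplus_{k\ne\pm m}V_k$, where $k$ and $-k$ are counted
separately. Available fields are closed under multiplication by
functions, under mutual brackets and under brackets with $B_0$. They
include all the linear fields $M^\pm(\xi)y$, and hence those given by
the commutators of these operators. We will show that all constant
fields are available where $\Delta\neq0$.

Let $e=m/|m|$ and write $k=\kappa+k_\parallel e$ with
$\kappa\perp e$. The operators (\ref{M}) vanish on $V_k$ if
$\kappa=0$. For $\kappa\ne0$ we use the basis of $V_k$
\[
n_k=\frac{e\times\kappa}{|\kappa|},\qquad
r_k=\frac{|m|}{|k|^2}\Big(k_\parallel\frac\kappa{|\kappa|}-|\kappa|e\Big),
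\]
which is the Squire--Rayleigh splitting familiar from parallel shear
flows. Put $\xi_1=\kappa\cdot\xi$, $\xi_2=(e\times\kappa)\cdot\xi$
and $D_k=|m|^2/|k|^2$. Then (\ref{M}) becomes
\begin{equation}\label{Mnr}
\begin{split}
M^\pm(\xi)n_k&=\xi_1n_{k\pm m},\\
M^\pm(\xi)r_k&=\xi_1(1-D_k)r_{k\pm m}\mp\xi_2D_kn_{k\pm m}.
\end{split}
\end{equation}
The commutator $Q(\xi,\xi')=[M^+(\xi),M^-(\xi')]$ preserves each
$V_k$. Let $\chi_\pm=1$ if $k\pm m\in\KK$ and $\chi_\pm=0$ otherwise,
and write $D=D_k$, $D_\pm=\chi_\pm D_{k\pm m}$. From (\ref{Mnr}),
\begin{align*}
Qn_k={}&\xi_1\xi_1'(\chi_--\chi_+)\,n_k,\\
Qr_k={}&\xi_1\xi_1'(\chi_--\chi_+-c_k)\,r_k\\
&+\xi_1\xi_2'\,[D\chi_--(1-D)D_+]\,n_k\\
&+\xi_1'\xi_2\,[D\chi_+-(1-D)D_-]\,n_k,
\end{align*}
where
\begin{equation}\label{c}
c_k=D(\chi_--\chi_+)+(1-D)(D_--D_+).
\end{equation}
Let $S_k$ be the operator that sends $r_k$ to $n_k$ and all other
basis vectors to zero. The formulas above give
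\begin{align}
Q(\xi,\xi')-Q(\xi',\xi)&=e\cdot(\xi\times\xi')\sum_k|\kappa|^2c_kS_k,
\label{sumS}\\
[Q(\xi,\xi),S_k]&=c_k(\kappa\cdot\xi)^2S_k.\label{eigS}
\end{align}

We use (\ref{eigS}) to separate the terms of (\ref{sumS}). A diagonal
commutator is used in a similar way in \cite{BP}. Say that two
wavevectors are in the same class if they give the same quadratic
form $\xi\mapsto c_k(\kappa\cdot\xi)^2$. Choose a real $\xi$ at which
distinct forms take distinct values. A polynomial in
$[Q(\xi,\xi),\cdot\,]$ then extracts any one class from (\ref{sumS}).
The coefficient $|\kappa|^2c_k$ is the trace of the form, so it is
constant on the class. Thus, \emph{if $c_k\ne0$, the sum of the fields
$S_{k'}y$ over the class of $k$ is available}.

The cutoff makes some classes very small. Let $\Gamma$ be the
projection of $\ZZ^3$ on the plane $m^\perp$, a two-dimensional
lattice. Call $\kappa$ \emph{admissible} if it is a primitive vector
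of $\Gamma$ and
\begin{equation}\label{adm}
K^2/2<|\kappa|^2\le3K^2/4 .
\end{equation}
The points of $\KK$ above an admissible $\kappa$ form chains of step
$m$ in the segment $|k_\parallel|\le\ell$, where
$\ell=(K^2-|\kappa|^2)^{1/2}\ge K/2\ge2|m|$. On these chains
$\delta\le D_k<2\delta$, with $\delta=|m|^2/K^2\le1/16$. By
(\ref{c}), $c_k<0$ at the bottom of a chain and $|c_k|<\delta$ at its
interior points. At its top, $k_\parallel>\ell-|m|\ge|m|$ and
\[
c_k=1-(1-D_k)(1-D_{k-m})>\delta .
\]
For fixed $|\kappa|$, this last expression is strictly decreasing in
$k_\parallel\ge|m|$.

Let $k$ be the top of such a chain and let $k'$ be in its class. Then
$\kappa'$ is parallel to $\kappa$. Since $\kappa$ is primitive and
$2|\kappa|>K$, we have $\kappa'=\pm\kappa$ and so $c_{k'}=c_k$. It
follows that $k'$ is also a top point, with
$k'_\parallel=k_\parallel$. The class therefore consists of $k$ and,
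if it is a lattice point, of $k^*=k-2\kappa$.

Let $\zeta_k$ be the coordinate of $\hat u(k)$ along $r_k$. If
$k^*\notin\ZZ^3$, the field $\zeta_kn_k$ is available. If
$k^*\in\ZZ^3$, the operator $S_k+S_{k^*}$ and its commutator with
$M^+(\kappa)$ give the two available fields
\[
\zeta_kn_k+\zeta_{k^*}n_{k^*},\qquad
\zeta_{k-m}n_k-\zeta_{k^*-m}n_{k^*}.
\]
In either case the constant field $n_k$ is available wherever
\begin{equation}\label{Delta}
\Delta_k=\begin{cases}\zeta_k,&k^*\notin\ZZ^3,\\
\zeta_k\zeta_{k^*-m}+\zeta_{k^*}\zeta_{k-m},&k^*\in\ZZ^3\end{cases}
\end{equation}
does not vanish. Let $\Delta$ be the product of the $\Delta_k$ over
the tops of all chains above admissible vectors. All the wavevectors
in (\ref{Delta}) have $k_\parallel>0$, so $\Delta$ is a nonzero
\emph{holomorphic} polynomial on $Y$. We now work where
$\Delta\ne0$. Repeated brackets with $M^-(\kappa)y$ show that $n_p$
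is available for every $p\in\KK$ above an admissible vector.

These constant fields play the part of the additive forces in
\cite{EM,Rom}, and they spread by a similar induction. Call $k$
\emph{full} if all constants in $V_k$ are available, or if $k=\pm m$.
The rule is that \emph{if $p$ and $q$ are full and not collinear,
$|p|\ne|q|$ and $p+q\in\KK$, then $p+q$ is full}. Indeed, a double
bracket with $B_0$ makes $b(\xi,\eta)$ available for $\xi\in V_p$,
$\eta\in V_q$. If $p=\pm m$, a single bracket with $M^\pm(\xi)y$ does
the same. Let $\nu$ be the unit normal to $p$ and $q$. The choice
$\xi=\nu$, $\eta=\nu\times q$ gives a nonzero multiple of $\nu$. The
choice $\xi=\nu\times p$, $\eta=\nu\times q$ gives a nonzero multiple
of $(|q|^2-|p|^2)\,\nu\times(p+q)$. These two vectors span $V_{p+q}$.

To start the induction, let $d\in\ZZ^3$ be not parallel to $m$, with
$|d|^2\le2$. Its projection on $m^\perp$ is $g\gamma$, with $g\ge1$
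an integer and $\gamma$ primitive in $\Gamma$. Complete $\gamma$ to a
basis $(\gamma,\gamma')$ of $\Gamma$. All the vectors
$\kappa_j=\gamma'+j\gamma$, $j\in\ZZ$, are primitive. If $m_0$ is the
primitive integer vector along $m$, the cell of $\Gamma$ has area
$1/|m_0|$. Also $|\gamma|\ge1/|m_0|$, because $m_0\times\gamma$ is an
integer vector. The line of the $\kappa_j$ therefore passes within
distance $1$ of the origin. Moving outward along it, we find $j$ with
\[
K/\sqrt2<|\kappa_j|<|\kappa_{j+g}|\le K/\sqrt2+2\sqrt2 .
\]
For $K\ge18$ the right-hand side is at most $\sqrt3K/2$, so both
vectors are admissible.

Put $d'=d$ if $m\cdot d\ne0$, and $d'=d+m$ otherwise. Choose a
lattice point $p$ above $-\kappa_j$ with $|p_\parallel|\le|m|/2$.
Then $q=d'-p$ lies above $\kappa_{j+g}$ and $|q_\parallel|\le3K/8$,
so $p,q\in\KK$. The vector $w=b(m\times p,m\times q)\in V_{d'}$ is
thus available. With $A=m\cdot(p\times q)\ne0$, Eq.~(\ref{b}) gives
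\[
w=A\,P_{d'}[m\times(q-p)],\qquad
m\cdot w=\frac{2A^2\,m\cdot d'}{|d'|^2}\ne0 .
\]
Hence $w$ has a nonzero component along $r_{d'}$. By (\ref{Mnr}),
$M^-(n_{d'})w$ is a nonzero multiple of $n_{d'-m}$, from which $M^+$
produces $n_{d'}$. Together with $w$, this makes $d'$ full. If
$d'=d+m$, the rule applied to $d'$ and $-m$ makes $d$ full as well.

At most one pair $\pm d$ with $|d|^2\le2$ is parallel to $m$. Up to
cubic symmetry, the rule reaches it through
$(0,0,1)=(1,0,1)-(1,0,0)$ or
$(1,1,0)=[(1,0,1)+(0,1,0)]-(0,0,1)$. We now use induction on
$|k|^2\ge3$. If $k$ is not on a coordinate axis, lowering the modulus
of one coordinate by one writes $k$ as a unit vector plus a
non-collinear vector of length strictly between $1$ and $|k|$. On the
axes we use $(2,0,0)=[(1,1,0)+(1,0,0)]-(0,1,0)$ and, for $n\ge3$,
$(n,0,0)=(n-1,1,0)+(1,-1,0)$. Thus every wavevector is full.

We have shown that $\LL(u)$ projects onto $Y$ at each point of
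\[
G=\{u\in\Sigma:z_+z_-\Delta(y)\ne0\}.
\]
The set $G$ has measure one. It is connected, because the zeros of a
holomorphic polynomial cannot disconnect $\Omega$. Of the two phase
directions of $\mathbb T^2$, only $R$ has been obtained so far.

To get the other one we use the orbit theorem \cite{Orb}. It states
that the orbits of a Lie algebra of analytic vector fields are
immersed manifolds with tangent spaces $\LL(u)$, and that a smooth
curve lying in an orbit is tangent to it. The rotations of
$\mathbb T^2$ fix $B_0$ and $R$ and multiply $X_\pm$ by constants.
They thus preserve $\LL$ and permute its orbits. The orbit of a point
$u\in G$ projects onto a neighborhood in $Y$, so its rotated copies
cover a neighborhood of $u$ in $\Sigma$. Hence $\dim\LL(u)$ is
locally constant, and therefore constant, on $G$.

Let $f_+(y)$ be the nonlinear term in the equation for $z_+$. It is
not identically zero, by the computation in the rule with $p+q=m$.
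Its monomials have distinct dependences on the phases, and the same
is true of $\Delta$. Choose $u^*\in\Sigma$ with $z_+=0$, with all
other amplitudes nonzero, and with phases such that
$f_+\Delta\neq0$. The rotations of $z_+$ fix $u^*$, so they preserve
its orbit. This orbit enters $G$, since $X_++\bar X_+$ moves $z_+$
with velocity $f_+$. At such a point of $G$ both $R$ and the rotation
of $z_+$ are tangent to the orbit, which gives $\dim\LL=2N-2$.
Therefore $G\cap Z=\emptyset$, and (i) is proved.

We turn to the convergence. Estimates of the form (iii) were obtained
for viscous, additively forced systems by Bedrossian and Liss
\cite{BL}. Like them, we rely on H\"ormander's inequality \cite{Hor}.
If $R$, $X_0$ and their brackets span the tangent spaces, then smooth
functions supported in a given compact set obey
\begin{equation}\label{hor}
\|v\|_{H^\epsilon}\le C_0\big(\|v\|+\|Rv\|+\|X_0v\|_*\big)
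\end{equation}
for some $\epsilon>0$ and $C_0$. Here $\|\cdot\|$ is the $L^2$ norm
and $\|\cdot\|_*$ is the norm dual to $\|v\|+\|Rv\|$. By (i), this
applies on $(0,1)\times G$ with $X_0=B-\partial_t$.

Let $F_0$ be a smooth observable with $\langle F_0\rangle=0$ and
$|F_0|\le1$ on $\Sigma$. Let $F_t(u)$ be the expectation of
$F_0(u(t))$ when $u(0)=u$. Then $|F_t|\le1$, $\langle F_t\rangle=0$
and
\begin{equation}\label{back}
X_0F=-\frac{\sigma^2}2R^2F,\qquad
\frac d{dt}\langle F_t^2\rangle=-\sigma^2\langle(RF_t)^2\rangle .
\end{equation}
Define $\varphi(\tau)$ as the supremum of
$\langle F_t^2\rangle^{1/2}$ over all such $F_0$, all
$\sigma\le\sigma_0$ and all $t\ge\tau/\sigma^2$.

Suppose that $\varphi$ does not tend to zero. There are then
solutions with $\sigma_n^2t_n\to\infty$ whose norm at time $t_n$, and
hence at all earlier times, exceeds some $c_0>0$. By (\ref{back}), the
integral of $\langle(RF_t)^2\rangle$ over some unit interval before
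$t_n$ is at most $1/(\sigma_n^2\lfloor t_n\rfloor)$. Shifting that
interval to $(0,1)$ gives functions $F^{(n)}$ with $RF^{(n)}\to0$ in
$L^2$.

For a smooth cutoff $\psi$ supported in $(0,1)\times G$, the first
equation in (\ref{back}) shows that the right-hand side of
(\ref{hor}) stays bounded for $v=\psi F^{(n)}$. A subsequence thus
converges in $L^2$ locally. It also converges globally, since
$|F^{(n)}|\le1$. The limit is annihilated by $R$ and $X_0$ in the
sense of distributions, hence by all their brackets. It is therefore
constant on the connected set $(0,1)\times G$. But it has zero mean
and norm at least $c_0$, which is a contradiction.

Statement (iii) now follows from
$|\langle\rho F_t\rangle|\le\|\rho\|_{L^2(\mu)}\varphi(\sigma^2t)$.
By approximation in $L^1$, every absolutely continuous ensemble
converges to $\mu$, and the stationary process is ergodic. If $u(0)$
is a single point of $\Sigma\setminus Z$, the solution stays on that
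manifold. There its Fokker--Planck equation is hypoelliptic
\cite{Hor}, so the law of $u(t)$ has a density for $t>0$. This and
Birkhoff's theorem prove (ii).

The initial condition of \cite{KMBP} excites only the
positive-helicity modes with $|k|=3$ and $4$ on the coordinate axes,
so the criterion in (i) does not apply to it directly. Let every
amplitude with $|k|\le5$ undergo its own independent phase diffusion,
of any strength $\sigma>0$, and take $m=(0,0,1)$. Then $\LL$ becomes
larger, $Z$ becomes smaller, and the convergence proof is unchanged
with a sum of squares in place of $R^2$. It suffices to show that the
orbit of this initial condition meets $G$.

A non-collinear helical triad obeys
$\dot a_1=\theta(\lambda_2-\lambda_3)\bar a_2\bar a_3$ and its cyclic
permutations, with $\theta\ne0$ \cite{Wal}. Decomposing $B$ under the
phase rotations shows that $\LL$ now contains each such triad within
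$|k|\le5$ separately, with any complex $\theta$. Two excited legs
with different $\lambda$ can thus excite the third, while no
amplitude is brought to zero. From $(3,0,0)$, $(0,4,0)$ and $(4,0,0)$
we excite in turn both helicities of $(3,4,0)$, $(-1,4,0)$ and
$(-1,0,0)$. The other unit vectors follow by permutation. Adding unit
vectors then excites all wavevectors of the types $(1,1,0)$,
$(1,1,1)$ and $(2,1,0)$.

At such a state take $p\neq\pm m$ with $|p|^2\le2$, and $q=p+m$. Fix
one amplitude at each of them. The two triads with
$\lambda_m=\pm1$ move $(I_p,I_q)$ along
$(\lambda_q-\lambda_m,\lambda_m-\lambda_p)$. These two directions are
independent because $|p|\ne|q|$. With the phase rotations of the two
amplitudes, they make $p$ full near this state. The induction then
makes every wavevector full. The orbit thus projects onto an open
subset of $\Omega$ and meets $G$, so the flow thermalizes.

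We now prove (\ref{specE})--(\ref{mode}), with $C$ and $c$ denoting
absolute positive constants. Microcanonical spectra of truncated
flows were computed in two dimensions in \cite{vK}. Here we use a
representation from the theory of polytope volumes \cite{BR}. Under
$\mu$ the $I_j$ are uniform on a polytope. They are therefore
independent exponential variables of means $T_j$, conditioned on the
energy and helicity being equal to their mean values.

Linear images of these exponential variables have log-concave
densities. A log-concave density $f$ in two or three dimensions, with
zero mean and identity covariance, satisfies $f\le C$ everywhere and
$f\ge c$ for $|x|\le1/9$ \cite{LV}. By log-concavity and
normalization it follows that
\begin{equation}\label{lc}
f(x)\le Ce^{-c|x|},\qquad|f(x)/f(0)-1|\le C|x| .
\end{equation}

Consider $L=\sum_jw_j(I_j-T_j)$ with real weights $w_j$. Subtract its
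linear regression on the centered energy and helicity. This does not
increase its variance and does not change it on $\Sigma$. If the
remainder is nonzero, standardize it together with the two
invariants, and call $f$ the joint density. The conditional density
of the standardized remainder is proportional to $f(0,0,x)$, and is
hence at most $Ce^{-c|x|}$. Therefore
\begin{equation}\label{conc}
\langle|L|\rangle\le C\Big(\sum_jw_j^2T_j^2\Big)^{1/2}.
\end{equation}

The $n$th shell contains at least $cn^2$ wavevectors, since it has
one above each $(k_1,k_2)$ of length at most $n-1$. For $n<K$ we have
$\alpha-\beta\lambda_j>|\beta|$ in this shell, so its $T_j$ of a given
helicity agree within a factor $2$. Equation (\ref{conc}) then gives
\begin{align*}
\langle|E(n)-E_{\rm Kr}(n)|\rangle&\le CE_{\rm Kr}(n)/n,\\
\langle|H(n)-H_{\rm Kr}(n)|\rangle&\le CE_{\rm Kr}(n).
\end{align*}
In the last shell the $T_j$ can be very unequal, but by conservation
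the error there is minus the sum of all the other errors. The
Kraichnan energy of a pair $\pm k$ is
$2\alpha/(\alpha^2-\beta^2|k|^2)$, which is nondecreasing in $|k|$.
Chebyshev's sum inequality thus gives
$\sum_nE_{\rm Kr}(n)/n\le CE/K$. This proves (\ref{specE}) and
(\ref{specH}).

For (\ref{mode}), let $f$ be the standardized density of the energy
and helicity of all modes other than $j$. Under $\mu$, the density of
$x=I_j/T_j$ is proportional to $e^{-x}f((1-x)v)$, where
$v\in\mathbb R^2$ satisfies
\[
|v|^2=\max_{s,s'}\frac{T_j^2(s+s'\lambda_j)^2}
{\sum_{i\ne j}T_i^2(s+s'\lambda_i)^2}.
\]
If $|\lambda_j|\le K/2$, then $T_j\le2/\alpha\le4T_i$ for all $i$.
Each eigenvalue occurs at least three times, and
$\sum_i(s+s'\lambda_i)^2\ge cN(s^2+s'^2K^2)$. Hence
$|v|\le CK^{-3/2}$, and (\ref{lc}) gives (\ref{mode}).

The two results together fix the direction and the total amount of
the transfers. Equation (\ref{T}) implies $E\ge N/\alpha$ and
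$|H|\ge c|\beta|K^5/\alpha^2$. By (\ref{mode}), the mean energy and
helicity that finally remain below a wavenumber $n\le K/2$ satisfy
\begin{align*}
\langle E_{\le n}\rangle&\le C(n/K)^3E,\\
|\langle H_{\le n}\rangle|&\le C(n/K)^5|H|+Cn^4K^{-9/2}E .
\end{align*}
The noise transfers nothing. For every $u(0)\notin Z$, the mean
nonlinear fluxes through $n$, integrated over all time, therefore
equal the whole initial energy and helicity below $n$, up to these
remainders.

There are also two consequences for the unperturbed equation
(\ref{euler}). First, it preserves the total variation distance to
$\mu$. The noise can thus be switched off after a finite time, and
the accuracy reached is kept forever. Second, consider a stationary
ensemble of (\ref{euler}) that gives no weight to $Z$ and is
invariant under the one phase rotation $R$. It is stationary for
(\ref{sde}), so by (ii) it is a mixture of microcanonical measures. A
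random phase hypothesis for a single mode thus implies equal
probability on the whole of each surface $\Sigma$.

In summary, an arbitrarily weak dephasing of one Fourier mode was
proved to thermalize almost every truncated Euler flow, at any
non-maximal helicity. The final spectra were proved to be Kraichnan's
up to an error of order $1/k_{\rm max}$, uniformly in the helicity.
The proof requires $\sigma>0$ and does not decide whether
(\ref{euler}) alone is ergodic. It also gives no explicit form for
$\varphi$, which may depend on the cutoff and on $\Sigma$, and so it
does not address the $k^{-5/3}$ transient or the eddy viscosity
reported in \cite{KMBP}.

\end{document}
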